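\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\H{\mathcal{H}}
\newcommand\A{\mathcal{A}}
\newcommand\M{\mathcal{M}}
\newcommand\B{\mathfrak{B}}
\newcommand\cG{c_{\mathrm{G}}}
\newcommand\cE{c_{\mathrm{EHZ}}}
\newcommand\ev[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Time-frequency decay and symplectic capacities]{Optimal time-frequency decay and symplectic capacities}
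\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10; 53D05; 42C10; 30H20; 81S30}
\keywords{Hardy's uncertainty principle; short-time Fourier transform; Bargmann transform; symplectic embeddings; Gromov width; Hermite series expansions.}

\begin{abstract}
We prove that the short-time Fourier transform with Gaussian window of any $f\in L^2(\R^d)$ dominates a Gaussian after a symplectic change of variables: for every $z_0$ there is a symplectic embedding $\Phi:\R^{2d}\to\R^{2d}$ such that
\[
|V_\phi f(\Phi(z))|\geq |V_\phi f(z_0)|\,e^{-\frac14|z|^2},\qquad z\in\R^{2d}.
\]
This gives Hardy's uncertainty principle for decay profiles of arbitrary shape, in terms of the Gromov width and with the best constant. For arbitrary windows, and for the Wigner distribution, we obtain the corresponding sharp theorem for all convex profiles in terms of the Ekeland--Hofer--Zehnder capacity. In the critical case the Hermite coefficients must then decay faster than any exponential in one symplectic direction.
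\end{abstract}

\maketitle

\section{Introduction}

The joint decay of a function and its Fourier transform can be read off from a single function on phase space, the short-time Fourier transform
\[
V_gf(z)=(2\pi)^{-\frac d2}\int_{\R^d}f(t)\overline{g(t-x)}e^{-it\cdot\xi}\,dt,\qquad z=(x,\xi)\in\R^{2d}.
\]
The Gaussian $\phi(x)=\pi^{-d/4}e^{-\frac12|x|^2}$ satisfies $|V_\phi\phi(z)|=(2\pi)^{-d/2}e^{-\frac14|z|^2}$, and this rate cannot be improved. Indeed, by the version of Hardy's uncertainty principle \cite{Hardy} due to Gr\"ochenig and Zimmermann \cite{GZ}, the bound $|V_gf(z)|\lesssim e^{-\frac14|z|^2}$ holds for non-zero $f$ and $g$ only if both are multiples of a time-frequency shift of $\phi$.

The functions that come arbitrarily close to Hardy's bound were identified by Neyt, Toft, and Vindas, for $d=1$ in \cite{NTV1} and for all $d$ in \cite{NTV2}. They showed that $|f|$ and $|\widehat f|$ are $O(e^{-(\frac12-\lambda)|\cdot|^2})$ for every $\lambda>0$ precisely when the Hermite coefficients $H(f,\alpha)=\ev{f}{h_\alpha}$ satisfy
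\begin{equation}\label{eq:Pil}
|H(f,\alpha)|\lesssim e^{-r|\alpha|},\qquad\forall r>0 .
\end{equation}
Condition \eqref{eq:Pil} defines the Pilipovi\'c space $\H_{0,1/2}(\R^d)$ \cite{Toft}. It is also equivalent to $|V_\phi f(z)|\lesssim e^{-(\frac14-\lambda)|z|^2}$ for all $\lambda>0$.

These theorems compare the decay with a quadratic form. The purpose of this article is to find what takes the place of Hardy's constant when the decay profile has an arbitrary shape. A hint comes from de Gosson and Luef \cite{dGL1}, who observed that for ellipsoids the threshold is a symplectic capacity. For ellipsoids this is a matter of linear algebra, since Williamson's normal form reduces the question to Hardy's theorem. Capacities, however, are invariant under all symplectic maps, whereas time-frequency analysis is only covariant under the affine ones. We shall see that the nonlinear invariants nevertheless limit time-frequency decay, with the exact constant. Our first main result is the following one; see Section \ref{sec:prelim} for the symplectic terminology.

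\begin{theorem}\label{t:main}
Let $f\in L^2(\R^d)$ and $z_0\in\R^{2d}$. There is a real analytic symplectic embedding $\Phi:\R^{2d}\to\R^{2d}$ such that
\begin{equation}\label{eq:main}
|V_\phi f(\Phi(z))|\geq|V_\phi f(z_0)|\,e^{-\frac14|z|^2},\qquad z\in\R^{2d}.
\end{equation}
\end{theorem}

Thus every superlevel set of $|V_\phi f|$ contains a symplectic copy of the corresponding superlevel set of the Gaussian with the same maximum. The resulting inequality between the \emph{volumes} of these sets is known. It follows from the differential inequality behind the Faber--Krahn theorem of Nicola and Tilli \cite{NT}, which rests on the isoperimetric inequality. By Gromov's non-squeezing theorem \cite{Gromov}, the existence of an embedding is a much stronger conclusion when $d\geq2$. In terms of the Gromov width $\cG$, it yields the next uncertainty principle.

\begin{theorem}\label{t:Hardy}
Let $f\in L^2(\R^d)$ be non-zero.
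\begin{itemize}
\item[(i)] For every set $S\subseteq\R^{2d}$ of finite Gromov width,
\[
\sup_{z\notin S}|V_\phi f(z)|\geq e^{-\frac1{4\pi}\cG(S)}\sup_{z\in\R^{2d}}|V_\phi f(z)| .
\]
\item[(ii)] Let $Q:\R^{2d}\to[0,\infty)$ be positively homogeneous of degree $2$. If
\[
|V_\phi f(z)|\lesssim e^{-(\frac14-\lambda)Q(z)},\qquad\forall\lambda>0,
\]
then $\cG(\{Q<1\})\geq\pi$.
\end{itemize}
\end{theorem}

No convexity or regularity is required, and both statements are equalities for $f=\phi$ and centered balls. The set $S$ may have infinite volume. For instance, it may be the image of a cylinder under any symplectomorphism of $\R^{2d}$. There is also an $L^2$ form, in which $S^+$ denotes the set of points at distance less than $1$ from $S$.

\begin{theorem}\label{t:L2}
There is a constant $C_d$ such that, if $S\subseteq\R^{2d}$ is measurable and $w=\cG(S^+)<\infty$, then
\[
\|f\|_{L^2}^2\leq C_d(1+w)^d\,e^{\frac{w}{2\pi}}\int_{\R^{2d}\setminus S}|V_\phi f(z)|^2\,dz,\qquad f\in L^2(\R^d).
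\]
The constant $1/(2\pi)$ cannot be decreased.
\end{theorem}

For comparison, the sharp bound in terms of volume \cite{NT} has $(d!\,|S|)^{1/d}\geq\cG(S)$ in the exponent in place of $w$. We next describe the extremal behavior. Part (ii) below characterizes the Pilipovi\'c space with no assumption on the shape of the superlevel sets.

\begin{theorem}\label{t:extremal}
Let $f\in L^2(\R^d)$ and suppose that $V_\phi f(z_0)\neq0$. For $r>0$ put
\[
D_r=\{z\in\R^{2d}\mid |V_\phi f(z)|>|V_\phi f(z_0)|e^{-\frac14r^2}\},
\]
so that $\cG(D_r)\geq\pi r^2$ and $|D_r|\geq|B_r|$.
\begin{itemize}
\item[(i)] If $\cG(D_r)=\pi r^2$ for one value of $r$, then $|V_\phi f(z_0+z)|=|V_\phi f(z_0)|e^{-\frac14|z|^2}$ for all $z$ in some complex line through the origin.
\item[(ii)] $f\in\H_{0,1/2}(\R^d)$ if and only if $|D_r|/|B_r|\to1$ as $r\to\infty$.
\end{itemize}
\end{theorem}

Our second main result deals with arbitrary windows, for which $V_gf$ is no longer governed by an entire function on $\C^d$ and Theorem \ref{t:main} fails (Remark \ref{rk:fail}). We write $\|\cdot\|_\Omega$ for the gauge of a convex body $\Omega$, which need not be symmetric or smooth, and $\cE$ for the Ekeland--Hofer--Zehnder capacity.

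\begin{theorem}\label{t:windows}
Let $\Omega\subset\R^{2d}$ be a convex body with the origin in its interior. Suppose that $f,g\in L^2(\R^d)$ are non-zero and
\begin{equation}\label{eq:decay}
|V_gf(z)|\lesssim e^{-(\frac14-\lambda)\|z\|_\Omega^2},\qquad\forall\lambda>0 .
\end{equation}
Then $\cE(\Omega)\geq\pi$. If $\cE(\Omega)=\pi$, there is a metaplectic operator $\M$ such that
\begin{equation}\label{eq:onedir}
\sum_{\alpha\in\N^d}e^{r\alpha_1}\left(|H(\M f,\alpha)|^2+|H(\M g,\alpha)|^2\right)<\infty,\qquad\forall r>0 .
\end{equation}
\end{theorem}

In particular, if $\Omega$ can be symplectically embedded in a cylinder of radius less than $1$, then \eqref{eq:decay} forces $f=0$ or $g=0$. The constant $\pi$ is attained by $f=g=\phi$ and the unit ball. For the Wigner distribution
\[
Wf(x,\xi)=(2\pi)^{-d}\int_{\R^d}f(x+t/2)\overline{f(x-t/2)}e^{-it\cdot\xi}\,dt,
\]
a one-sided bound suffices.

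\begin{corollary}\label{c:Wigner}
Let $\Omega$ be as above and let $f\in L^2(\R^d)$ be non-zero. If for every $\lambda>0$ there is $C_\lambda>0$ with $Wf(z)\leq C_\lambda e^{-(1-\lambda)\|z\|_\Omega^2}$, then $\cE(\Omega)\geq\pi$. In case of equality, \eqref{eq:onedir} holds with $g=f$.
\end{corollary}

For ellipsoids, the inequality in Corollary \ref{c:Wigner} is the theorem of de Gosson and Luef \cite{dGL1}. These authors also considered uniformly convex exponents, by comparison with a quadratic form \cite[Section 5.2]{dGL2}. Note that a statement about one fixed level set needs some normalization such as homogeneity, because a bound with an unspecified constant does not see the exponent on compact sets.

The paper is organized as follows. Section \ref{sec:prelim} collects the facts that we use about capacities and the Bargmann transform. In Section \ref{sec:flow} we construct a symplectic flow along which an entire function cannot become small. This is the tool with which Theorems \ref{t:main}--\ref{t:extremal} are proved in Section \ref{sec:proofs}. Section \ref{sec:windows} treats arbitrary windows by a different method, which turns the Heisenberg--Robertson inequality into a sharp isoperimetric inequality for the symplectic action.

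Let us finally mention some related work. Building embeddings from a time-dependent vector field is in the spirit of Moser's method \cite{Moser}. The gradient flow of $\log|F(z)|-\frac12|z|^2$ was used for a different purpose by Nazarov, Sodin, and Volberg \cite{NSV}. The convexity condition of Section \ref{sec:windows} is related to the plurisubharmonic concave-convex functions in H\"ormander's study \cite{Hormander} of the Laplace transformation. For multidimensional Hardy and Beurling theorems see \cite{BDJ}, and for optimal uncertainty principles with general weight functions see \cite{Neyt}.

\section{Preliminaries: capacities and the Bargmann transform}\label{sec:prelim}

We identify $z=(x,\xi)\in\R^{2d}$ with $x+i\xi\in\C^d$ and use the symplectic form
\[
\sigma(z,z')=x\cdot\xi'-x'\cdot\xi .
\]
The open ball of radius $r$ about the origin is $B_r$, and $|S|$ is the Lebesgue measure of $S$. A \emph{symplectic embedding} is a smooth injective map $\Phi$ with $\Phi^*\sigma=\sigma$. Such a map preserves measure. The \emph{Gromov width} $\cG(S)$ of $S\subseteq\R^{2d}$ is the supremum of the numbers $\pi r^2$ for which some symplectic embedding maps $B_r$ into $S$, and is $0$ if there are none. It is monotone and translation invariant, and $\cG(tS)=t^2\cG(S)$. By \cite{Gromov}, both $B_r$ and the cylinder $\{|z_1|<r\}$ have Gromov width $\pi r^2$.

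The \emph{action} of a $2\pi$-periodic curve is $\A(\gamma)=\frac12\int_0^{2\pi}\sigma(\gamma,\dot\gamma)\,dt$. If $\Omega$ is a smooth convex body, $\cE(\Omega)$ is the least action of a closed characteristic on $\partial\Omega$, and $\cE$ extends continuously to all convex bodies. It is the restriction to convex bodies of a symplectic capacity that takes the value $\pi r^2$ on the ball and the cylinder above \cite{HZ}. For $d=1$ it is the area. Write $\|y\|_{\Omega^\circ}=\max_{z\in\Omega}y\cdot z$. Clarke's dual action principle \cite{Clarke} (see \cite{AO,HK} for this form) states that
\begin{equation}\label{eq:Clarke}
\cE(\Omega)=\frac\pi2\min\left\{\int_0^{2\pi}\|\dot\gamma\|_{\Omega^\circ}^2\,dt\ \Big|\ \gamma\in W^{1,2}(\R/2\pi\mathbb Z;\R^{2d}),\ \A(\gamma)=1\right\}.
\end{equation}
The sign convention for $\A$ is immaterial here, as one sees by replacing $\gamma(t)$ with $-\gamma(-t)$.

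\begin{lemma}\label{l:Clarke}
For every convex body $\Omega$ with the origin in its interior there is a $2\pi$-periodic Lipschitz curve $\gamma$ with $\|\dot\gamma\|_{\Omega^\circ}=1$ a.e. and $\A(\gamma)=\pi^2/\cE(\Omega)$.
\end{lemma}

\begin{proof}
Reparametrize a minimizer in \eqref{eq:Clarke} so that it has constant speed $v$. This preserves the action and does not increase the integral. Then $\cE(\Omega)=\pi^2v^2$, and we divide the curve by $v$.
\end{proof}

The \emph{Bargmann transform} of $f\in L^2(\R^d)$ is the entire function
\[
\B f(\zeta)=\sum_{\alpha\in\N^d}H(f,\alpha)\frac{\zeta^\alpha}{\sqrt{\alpha!}} .
\]
It is linked to the short-time Fourier transform by (see \cite{Grochenig})
\begin{equation}\label{eq:Bargmann}
|V_\phi f(z)|=(2\pi)^{-\frac d2}e^{-\frac14|z|^2}\,|\B f(\overline z/\sqrt2)| .
\end{equation}
Hence, for each $z_0\in\C^d$,
\begin{equation}\label{eq:F}
|V_\phi f(z_0+z)|=|F(z)|e^{-\frac14|z|^2},
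\end{equation}
where $F$ is the entire function
\[
F(z)=(2\pi)^{-\frac d2}e^{-\frac14|z_0|^2-\frac12z\cdot\overline z_0}\;\overline{\B f\big((\overline z_0+\overline z)/\sqrt2\big)} .
\]
Recall also that $V_gf$ is bounded and that $\|V_gf\|_{L^2}=\|f\|_{L^2}\|g\|_{L^2}$ (Moyal's identity). The next fact is a consequence of the Cauchy inequalities, see \cite{Toft,NTV1}.

\begin{lemma}\label{l:Pil}
A function $f\in L^2(\R^d)$ belongs to $\H_{0,1/2}(\R^d)$ if and only if $|\B f(\zeta)|\lesssim e^{\lambda|\zeta|^2}$ for every $\lambda>0$. Equivalently, the function $F$ in \eqref{eq:F} satisfies these bounds.
\end{lemma}

\section{A symplectic minimum modulus principle}\label{sec:flow}

The idea is to deform $F$ to a constant through the functions $F(t\,\cdot)$, and to follow the gradient of $\log|F|$ along the way. This gradient is a symplectic vector field, since $\log|F|$ is pluriharmonic off the zero set. The trajectories turn out never to reach that set.

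\begin{theorem}\label{t:flow}
Let $\kappa>0$ and let $F$ be an entire function on $\C^d$ such that $F(0)\neq0$ and $|F(z)|e^{-\kappa|z|^2}$ is bounded. There are a real analytic symplectic embedding $\Phi:\C^d\to\C^d$ and a continuous function $E:\C^d\to[0,\infty)$ such that
\begin{equation}\label{eq:flow}
|F(\Phi(z))|\,e^{-\kappa|\Phi(z)|^2}=|F(0)|\,e^{-\kappa|z|^2+E(z)},\qquad z\in\C^d .
\end{equation}
If $E(z)=0$, then $F$ is constant on $\C z$.
\end{theorem}

\begin{proof}
We may assume that $F(0)=1$. Put $M=\sup|F(z)|e^{-\kappa|z|^2}$. The set
\[
\mathcal O=\{(t,\zeta)\in\R\times\C^d\mid F(t\zeta)\neq0\}
\]
is open and contains $\{0\}\times\C^d$. On $\mathcal O$ we define a real analytic vector field $X_t=(X_{t,1},\dots,X_{t,d})$ and a function $Q_t$ by
\[
X_{t,j}(\zeta)=\frac1{2\kappa}\,\overline{\left(\frac{\partial_jF}{F}\right)(t\zeta)},\qquad Q_t(\zeta)=\kappa|\zeta|^2-\log|F(t\zeta)| .
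\]
Let $\zeta(t)$ be the maximal solution in $\mathcal O$ of $\dot\zeta=X_t(\zeta)$, $\zeta(0)=z$. Along it we have $(\partial_jF/F)(t\zeta)=2\kappa\overline{\dot\zeta_j}$, and therefore
\[
\frac d{dt}Q_t(\zeta(t))=2\kappa\re\sum_j\zeta_j\overline{\dot\zeta_j}-2\kappa\re\sum_j\overline{\dot\zeta_j}\,(\zeta_j+t\dot\zeta_j)=-2\kappa t|\dot\zeta|^2 .
\]
Integration gives
\begin{equation}\label{eq:energy}
Q_t(\zeta(t))+2\kappa\int_0^t\tau|\dot\zeta(\tau)|^2\,d\tau=\kappa|z|^2 .
\end{equation}

We claim that the solution exists on $[0,1]$. Suppose that its interval of existence has right endpoint $t^*\in(0,1]$. For $0\leq t\leq1$ we have $Q_t(\zeta)\geq\kappa(1-t^2)|\zeta|^2-\log M\geq-\log M$. So \eqref{eq:energy} shows that $\int_0^{t^*}\tau|\dot\zeta|^2\,d\tau<\infty$. By the Cauchy--Schwarz inequality, the curve has finite length on $[t^*/2,t^*)$, whence $\zeta(t)$ tends to some $\zeta^*\in\C^d$ as $t\to t^*$. Moreover, \eqref{eq:energy} gives $|F(t\zeta(t))|\geq e^{-\kappa|z|^2}$. Thus $(t^*,\zeta^*)\in\mathcal O$ and the solution can be continued, a contradiction.

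Consequently, the maps $\Phi_t(z)=\zeta(t)$, $0\leq t\leq1$, are defined on all of $\C^d$. They are real analytic, and they are injective by uniqueness for the differential equation. Since $\sigma=\frac i2\sum_jd\zeta_j\wedge d\overline\zeta_j$, we get
\[
\iota_{X_t}\sigma=\im\sum_j\overline{X_{t,j}}\,d\zeta_j=\frac1{2\kappa}\im\sum_j\left(\frac{\partial_jF}F\right)(t\zeta)\,d\zeta_j .
\]
This form is closed: the last sum has constant coefficients if $t=0$, and is locally equal to $t^{-1}d\log F(t\zeta)$ if $t>0$. By Cartan's formula, $\frac d{dt}\Phi_t^*\sigma=\Phi_t^*d(\iota_{X_t}\sigma)=0$. Hence $\Phi=\Phi_1$ is a symplectic embedding, and \eqref{eq:flow} is \eqref{eq:energy} for $t=1$ with
\[
E(z)=2\kappa\int_0^1t\,|X_t(\Phi_t(z))|^2\,dt .
\]

Finally, if $E(z)=0$, then $\zeta(t)=z$ for $0\leq t\leq1$ and all first order derivatives of $F$ vanish on the segment $[0,z]$. By analytic continuation, $F$ is constant on $\C z$.
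\end{proof}

\section{Proofs of the main theorems for the Gaussian window}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $V_\phi f(z_0)=0$, the identity map will do. Otherwise, apply Theorem \ref{t:flow} with $\kappa=1/4$ to the function $F$ in \eqref{eq:F}, and compose the resulting embedding with the translation by $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Hardy}]
(i) Fix $z_0$, let $\Phi$ be as in Theorem \ref{t:main}, and let $\pi r^2>\cG(S)$. Then $\Phi(B_r)\not\subseteq S$, so \eqref{eq:main} gives a point outside $S$ at which $|V_\phi f|\geq e^{-r^2/4}|V_\phi f(z_0)|$. Now let $\pi r^2$ decrease to $\cG(S)$ and take the supremum over $z_0$.

(ii) Choose $z_0$ with $V_\phi f(z_0)\neq0$ and let $0<\lambda<1/4$. By \eqref{eq:main}, there is $C_\lambda>0$ such that $(1-4\lambda)Q(\Phi(z))\leq|z|^2+C_\lambda$. So $\Phi(B_r)\subseteq\{Q<s\}$ with $s=(r^2+C_\lambda)/(1-4\lambda)$, and homogeneity yields $\pi r^2\leq s\,\cG(\{Q<1\})$. Let $r\to\infty$ and then $\lambda\to0$.
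\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L2}]
Let $\varepsilon=1/(1+w)$ and $\kappa=(1+\varepsilon)/4\leq1/2$. Fix $z_0$ with $V_\phi f(z_0)\neq0$ and set
\[
G(z)=|V_\phi f(z)|\,e^{-\frac\varepsilon4|z-z_0|^2} .
\]
By \eqref{eq:F}, for each $z'$ the function $G(z'+z)$ has the form $|F_{z'}(z)|e^{-\kappa|z|^2}$ with $F_{z'}$ entire. Let $\pi r^2>w$. Applying Theorem \ref{t:flow} to $F_{z_0}$ and arguing as in the previous proof, we find $z'\notin S^+$ such that $G(z')\geq e^{-\kappa r^2}|V_\phi f(z_0)|$. The ball $z'+B_1$ does not meet $S$. The sub-mean value inequality for $|F_{z'}|^2$ therefore gives
\[
G(z')^2\leq\frac{e}{|B_1|}\int_{\R^{2d}\setminus S}G(z)^2\,dz .
\]
Letting $\pi r^2$ decrease to $w$, we obtain
\[
|V_\phi f(z_0)|^2\leq\frac e{|B_1|}\,e^{\frac{(1+\varepsilon)w}{2\pi}}\int_{\R^{2d}\setminus S}|V_\phi f(z)|^2e^{-\frac\varepsilon2|z-z_0|^2}\,dz ,
\]
which is trivially true if $V_\phi f(z_0)=0$. Integration in $z_0$ produces the factor $(2\pi/\varepsilon)^d$, and the inequality follows because $\varepsilon w\leq1$.

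For the sharpness, take $f=\phi$ and $S=\{|z_1|<R\}$. Then $w=\pi(R+1)^2$, while the integral over the complement of $S$ equals $e^{-R^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:extremal}]
Normalize $f$ so that $|V_\phi f(z_0)|=1$, and let $F$ be as in \eqref{eq:F}. Let $\Phi$ and $E$ be given by Theorem \ref{t:flow} with $\kappa=1/4$.

(i) The open set $\Phi^{-1}(D_r-z_0)=\{z\mid|z|^2-4E(z)<r^2\}$ contains $B_r$. If $E$ were positive on $\partial B_r$, this set would contain $\overline B_r$, and hence a larger ball, so that $\cG(D_r)>\pi r^2$. Thus $E(z)=0$ for some $z\neq0$, and $F$ is constant on $\C z$.

(ii) If $f\in\H_{0,1/2}(\R^d)$, then Lemma \ref{l:Pil} shows that $D_r-z_0\subseteq B_{(1+o(1))r}$. Since $|D_r|\geq|B_r|$, the quotient tends to $1$.

Conversely, suppose that it does. The function $m(s)=|\{|V_\phi f|>e^{-s/4}\}|$ is finite and non-decreasing, vanishes for large negative $s$, and satisfies $m(s)\sim\pi^ds^d/d!$ as $s\to\infty$. Hence
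\[
\int_{\C^d}|F(z)|^{4p}e^{-p|z|^2}\,dz=p\int_{-\infty}^\infty e^{-ps}m(s)\,ds\sim\pi^dp^{-d},\qquad p\to0^+ .
\]
In terms of $\psi_p(z)=4p\log|F(z/\sqrt p)|$ and the probability measure $d\mu=\pi^{-d}e^{-|z|^2}dz$, this says that $\int e^{\psi_p}\,d\mu\to1$. As $\psi_p$ is subharmonic and $\psi_p(0)=0$, we have $\int\psi_p\,d\mu\geq0$. Writing $\psi_p^+=\max\{\psi_p,0\}$, we get
\[
\frac12\int(\psi_p^+)^2\,d\mu\leq\int\left(e^{\psi_p}-1-\psi_p\right)d\mu\leq\int e^{\psi_p}\,d\mu-1\longrightarrow0 .
\]
The sub-mean value inequality now yields $\sup_{B_1}\psi_p^+\to0$. This means that $|F(z)|\lesssim e^{\lambda|z|^2}$ for every $\lambda>0$, and Lemma \ref{l:Pil} completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{t:main} extends to mixed states. Let $\rho$ be a positive bounded operator and let $\phi_z(t)=e^{it\cdot\xi}\phi(t-x)$. Then
\[
\ev{\rho\phi_z}{\phi_z}\,\ev{\rho\phi_{z_0}}{\phi_{z_0}}\geq|\ev{\rho\phi_{z_0}}{\phi_z}|^2 .
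\]
Applying Theorem \ref{t:main} to $f=\rho\phi_{z_0}$, we see that the Husimi function $u(z)=\ev{\rho\phi_z}{\phi_z}$ satisfies $u(\Phi(z))\geq u(z_0)e^{-\frac12|z|^2}$.
\end{remark}

\begin{remark}\label{rk:fail}
The window cannot be arbitrary in Theorem \ref{t:main}. For $d=1$, the function $|V_{h_1}h_1(z)|=(2\pi)^{-1/2}\big|1-\frac12|z|^2\big|e^{-\frac14|z|^2}$ attains its maximum only at $0$, and its superlevel sets near the maximum have about one third of the required area. Also, $S^+$ cannot be replaced by $S$ in Theorem \ref{t:L2}. Deleting a fine grid of lines from a large disc makes the Gromov width small without changing the integral.
\end{remark}

\section{The case of arbitrary windows}\label{sec:windows}

We now prove Theorem \ref{t:windows}. The decay of $V_gf$ will be encoded in a convex function that satisfies Heisenberg's inequality at every point. We call a convex function $\Lambda:\R^{2d}\to\R$ \emph{admissible} if
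\begin{equation}\label{eq:adm}
\frac1{2\pi}\int_0^{2\pi}\Lambda(y+p\cos\theta+q\sin\theta)\,d\theta\geq\Lambda(y)+\frac12\sigma(p,q),\qquad y,p,q\in\R^{2d}.
\end{equation}
By Taylor's formula, on any open set where an admissible function is $C^2$ we have
\begin{equation}\label{eq:Hess}
\Lambda''(p,p)+\Lambda''(q,q)\geq2\sigma(p,q),\qquad p,q\in\R^{2d}.
\end{equation}
Conversely, if $\Lambda\in C^2(\R^{2d})$ satisfies \eqref{eq:Hess}, then $\Lambda(y+sp+tq)-\frac12\sigma(p,q)(s^2+t^2)$ is subharmonic in $(s,t)$, so $\Lambda$ is admissible. Admissibility is preserved under averages, locally uniform limits, addition of convex functions, composition with linear symplectic maps, and the dilations $\Lambda\mapsto t^{-2}\Lambda(t\,\cdot)$.

For $y=(a,b)\in\R^{2d}$, consider the self-adjoint operator $R_y=a\cdot t-ib\cdot\nabla$ on $L^2(\R^d)$ and put $T_y=e^{R_y}$. The common domain of the $T_y$ is the Gelfand--Shilov space $\Sigma_1(\R^d)$ of all $f$ such that $e^{k|\cdot|}f$ and $e^{k|\cdot|}\widehat f$ belong to $L^2$ for every $k$. Its elements extend to entire functions that decay faster than any exponential on horizontal strips, and
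\[
T_yf(t)=e^{a\cdot t-\frac i2a\cdot b}f(t-ib).
\]
On $\Sigma_1(\R^d)$ we have $[R_p,R_q]=i\sigma(p,q)$ and $T_pT_q=e^{\frac i2\sigma(p,q)}T_{p+q}$. For non-zero $f\in\Sigma_1(\R^d)$, we define the smooth function
\[
L_f(y)=\log\|T_yf\|_{L^2},\qquad y\in\R^{2d}.
\]
For example, $L_\phi(y)=\frac12|y|^2$.

\begin{lemma}\label{l:Laplace}
For non-zero $f,g\in L^2(\R^d)$, the integral below is finite for all $y$ if and only if $f,g\in\Sigma_1(\R^d)$. In that case $L_f$ and $L_g$ are admissible and
\begin{equation}\label{eq:Laplace}
\int_{\R^{2d}}|V_gf(z)|^2e^{2y\cdot z}\,dz=e^{2L_f(y)+2L_g(-y)} .
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem in $\xi$, for $y=(a,0)$ the integral equals $\|e^{a\cdot t}f\|_{L^2}^2\|e^{-a\cdot t}g\|_{L^2}^2$. Since $|V_gf(x,\xi)|=|V_{\widehat g}\widehat f(\xi,-x)|$, the analogous formula for $\widehat f$ and $\widehat g$ holds when $y=(0,b)$. So finiteness implies that $f,g\in\Sigma_1(\R^d)$.

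Assume now that $f,g\in\Sigma_1(\R^d)$, and write $\pi(z)g(t)=e^{it\cdot\xi}g(t-x)$. A direct computation gives $T_y\pi(z)T_{-y}=e^{y\cdot z}\pi(z)$. As $T_y$ is symmetric, it follows that $V_{T_{-y}g}(T_yf)(z)=e^{y\cdot z}V_gf(z)$. Moyal's identity yields \eqref{eq:Laplace}.

Next, fix $y$, let $k=T_yf/\|T_yf\|_{L^2}$, and put $\widetilde R_p=R_p-\ev{R_pk}{k}$. Since $L_f(y+sp)=L_f(y)+\log\|e^{sR_p}k\|_{L^2}$, we have $L_f''(y)(p,p)=2\|\widetilde R_pk\|_{L^2}^2$. Now \eqref{eq:Hess} is the Heisenberg--Robertson inequality
\[
|\sigma(p,q)|=|\ev{[\widetilde R_p,\widetilde R_q]k}{k}|\leq\|\widetilde R_pk\|_{L^2}^2+\|\widetilde R_qk\|_{L^2}^2 .\qedhere
\]
\end{proof}

From now on, \emph{homogeneous} means positively homogeneous of degree $2$. A homogeneous convex function $\Lambda$ is non-negative, and we write $N=\sqrt{2\Lambda}$. We call $\Lambda$ \emph{regular} if it is smooth with positive definite Hessian on $\R^{2d}\setminus\{0\}$. It is then $C^1$ on $\R^{2d}$.

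\begin{lemma}\label{l:smooth}
Every homogeneous admissible function is a locally uniform limit of regular homogeneous admissible functions.
\end{lemma}

\begin{proof}
Take $\Lambda_\varepsilon(y)=\int\Lambda(Ay)\chi_\varepsilon(A)\,dA+\varepsilon|y|^2$, where $dA$ is Haar measure on the linear symplectic group and $\chi_\varepsilon\geq0$ is a smooth compactly supported approximate identity. This function is smooth off the origin because the group acts transitively on $\R^{2d}\setminus\{0\}$.
\end{proof}

For homogeneous functions, the local condition \eqref{eq:Hess} integrates to the following strengthening of the Cauchy--Schwarz inequality. Here $s_+=\max\{s,0\}$.

\begin{lemma}\label{l:CS}
If $\Lambda$ is regular, homogeneous, and admissible, then
\begin{equation}\label{eq:CS}
(\nabla\Lambda(v)\cdot y)_+^2+\sigma(v,y)^2\leq N(v)^2N(y)^2,\qquad v,y\in\R^{2d}.
\end{equation}
\end{lemma}

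\begin{proof}
If $v$ and $y$ are linearly dependent, this follows from Euler's identity. Assume that they are independent and put $\delta=\sigma(v,y)$. Applying \eqref{eq:Hess} to a $\Lambda''$-orthonormal basis of the span of two independent vectors $p$ and $q$, we see that
\begin{equation}\label{eq:det}
\Lambda''(p,p)\Lambda''(q,q)-\Lambda''(p,q)^2\geq\sigma(p,q)^2 .
\end{equation}
Let $\ell(t)=N(v+ty)$ and $p=v+ty$. By homogeneity, the Hessian at the point $p$ satisfies
\[
\Lambda''(p,p)=\ell^2,\qquad\Lambda''(p,y)=\ell\ell',\qquad\Lambda''(y,y)=\ell'^2+\ell\ell'' .
\]
So \eqref{eq:det} with $q=y$ becomes $\ell^3\ell''\geq\delta^2$. In particular $\ell$ is convex, and $\ell'(t)\to N(y)$ as $t\to\infty$ because $\ell(t)/t\to N(y)$.

Let $t_0$ be a minimum point of $\ell$ on $[0,\infty)$. On $[t_0,\infty)$ we have $\ell'\geq0$, so that
\[
\left(\ell'^2+\delta^2\ell^{-2}\right)'=2\ell'\left(\ell''-\delta^2\ell^{-3}\right)\geq0 .
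\]
Since $t_0=0$ whenever $\ell'(0)>0$, we conclude that
\[
N(y)^2\geq\ell'(t_0)^2+\frac{\delta^2}{\ell(t_0)^2}\geq\ell'(0)_+^2+\frac{\delta^2}{\ell(0)^2} .
\]
It remains to multiply by $\ell(0)^2=N(v)^2$ and to note that $\ell(0)\ell'(0)=\nabla\Lambda(v)\cdot y$.
\end{proof}

Inequality \eqref{eq:CS} is what is needed to carry the classical proof of Wirtinger's inequality, by completing a square with the cotangent, over to the gauge $N$.

\begin{proposition}\label{p:iso}
Let $\Lambda$ be homogeneous and admissible, and let $\gamma$ be a $2\pi$-periodic Lipschitz curve in $\R^{2d}$. Then
\begin{equation}\label{eq:iso}
\A(\gamma)\leq\int_0^{2\pi}\Lambda(\dot\gamma)\,dt .
\end{equation}
If $\A(\gamma)=\pi$ and $N(\dot\gamma)\leq1$ a.e., then there are $p,q\in\R^{2d}$ with $\sigma(p,q)=1$ and
\begin{equation}\label{eq:plane}
\Lambda(ap+bq)=\tfrac12(a^2+b^2),\qquad a,b\in\R .
\end{equation}
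\end{proposition}

\begin{proof}
For $s\in\R$ and $0<\tau\leq\pi$, put
\[
\gamma_s(\tau)=\gamma(s+\tau)-\gamma(s),\qquad\A_s(\tau)=\frac12\int_0^\tau\sigma(\gamma_s,\dot\gamma_s)\,dt .
\]
Set $c(\tau)=\frac12\cot(\tau/2)\geq0$ and $\varrho(\tau)=2\sin(\tau/2)$, so that $c^2+\frac14=\varrho^{-2}=-c'$. Define
\[
\Delta_s(\tau)=\int_0^\tau\Lambda(\dot\gamma_s)\,dt-\A_s(\tau)-c(\tau)\Lambda(\gamma_s(\tau)) .
\]
Since $\gamma_s(\tau)=O(\tau)$, this function extends continuously by $\Delta_s(0)=0$. We claim that
\begin{equation}\label{eq:calib}
\Delta_s(\tau_2)-\Delta_s(\tau_1)\geq\frac12\int_{\tau_1}^{\tau_2}\left(N(\dot\gamma_s)-\frac{N(\gamma_s)}\varrho\right)^2dt,\qquad0\leq\tau_1\leq\tau_2\leq\pi .
\end{equation}
By Lemma \ref{l:smooth}, it suffices to prove this for regular $\Lambda$. As $c\geq0$, Lemma \ref{l:CS} gives
\[
c\,\nabla\Lambda(\gamma_s)\cdot\dot\gamma_s+\tfrac12\sigma(\gamma_s,\dot\gamma_s)\leq\left(c^2+\tfrac14\right)^{1/2}N(\gamma_s)N(\dot\gamma_s).
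\]
Therefore, almost everywhere,
\[
\Delta_s'\geq\frac12N(\dot\gamma_s)^2-\frac{N(\gamma_s)N(\dot\gamma_s)}\varrho+\frac{N(\gamma_s)^2}{2\varrho^2},
\]
which proves \eqref{eq:calib}.

For any partition $s_0<s_1<\dots<s_n=s_0+2\pi$ with steps at most $\pi$, we have
\begin{equation}\label{eq:polygon}
\A(\gamma)=\sum_{j=0}^{n-1}\A_{s_j}(s_{j+1}-s_j)+\frac12\sum_{j=0}^{n-1}\sigma(\gamma(s_j),\gamma(s_{j+1})) .
\end{equation}
For $n=2$ the last sum vanishes. Since $c(\pi)=0$, we obtain, for every $s$,
\begin{equation}\label{eq:halves}
\int_0^{2\pi}\Lambda(\dot\gamma)\,dt-\A(\gamma)=\Delta_s(\pi)+\Delta_{s+\pi}(\pi)\geq0 .
\end{equation}
This is \eqref{eq:iso}.

Suppose now that $\A(\gamma)=\pi$ and $N(\dot\gamma)\leq1$ a.e. Then equality holds in \eqref{eq:iso} and $N(\dot\gamma)=1$ a.e. By \eqref{eq:calib} and \eqref{eq:halves}, each $\Delta_s$ vanishes identically, and so does the integrand in \eqref{eq:calib} almost everywhere. By continuity,
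\[
N(\gamma_s(\tau))=2\sin(\tau/2),\qquad\A_s(\tau)=\tfrac12(\tau-\sin\tau),\qquad s\in\R,\quad0\leq\tau\leq\pi .
\]
Put $p=\frac12(\gamma(\pi)-\gamma(0))$ and $q=\frac12(\gamma(3\pi/2)-\gamma(\pi/2))$. The first identity, with $\tau=\pi$, shows that $N(\pm p)=N(\pm q)=1$. The second one and \eqref{eq:polygon}, with $s_j=j\pi/2$, give $\pi=4(\frac\pi4-\frac12)+2\sigma(p,q)$. Hence $\sigma(p,q)=1$.

To prove \eqref{eq:plane}, let $v=ap+bq\neq0$. Let $\Lambda_\varepsilon$ be the approximations from Lemma \ref{l:smooth}, let $N_\varepsilon=\sqrt{2\Lambda_\varepsilon}$, and let $m_\varepsilon$ be the largest of the four numbers $N_\varepsilon(\pm p)$, $N_\varepsilon(\pm q)$. Then $m_\varepsilon\to1$. Lemma \ref{l:CS} with $y=\pm p$ and $y=\pm q$ yields
\[
(\nabla\Lambda_\varepsilon(v)\cdot p)^2+b^2\leq m_\varepsilon^2N_\varepsilon(v)^2,\qquad(\nabla\Lambda_\varepsilon(v)\cdot q)^2+a^2\leq m_\varepsilon^2N_\varepsilon(v)^2 .
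\]
We insert these bounds in Euler's identity $N_\varepsilon(v)^2=\nabla\Lambda_\varepsilon(v)\cdot v$ and let $\varepsilon\to0$. This gives $|a|,|b|\leq N(v)$ and
\[
N(v)^2\leq|a|\sqrt{N(v)^2-b^2}+|b|\sqrt{N(v)^2-a^2} .
\]
Write $|a|=N(v)\sin\theta_1$ and $|b|=N(v)\sin\theta_2$ with $\theta_1,\theta_2\in[0,\pi/2]$. The last inequality reads $1\leq\sin(\theta_1+\theta_2)$. Thus $\theta_1+\theta_2=\pi/2$, that is, $a^2+b^2=N(v)^2$.
\end{proof}

We can now prove the remaining results.

\begin{proof}[Proof of Theorem \ref{t:windows}]
By \eqref{eq:decay} and Lemma \ref{l:Laplace}, the function $L(y)=\frac12(L_f(y)+L_g(-y))$ is well defined and admissible. Using $y\cdot z\leq\|y\|_{\Omega^\circ}\|z\|_\Omega$ in \eqref{eq:Laplace}, we get, for small $\lambda>0$,
\[
e^{4L(y)}\lesssim\sup_ze^{2y\cdot z-(\frac12-3\lambda)\|z\|_\Omega^2}\int_{\R^{2d}}e^{-\lambda\|z\|_\Omega^2}\,dz\lesssim\exp\left(\frac{\|y\|_{\Omega^\circ}^2}{\frac12-3\lambda}\right).
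\]
Hence, for every $\varepsilon>0$,
\begin{equation}\label{eq:Lbound}
L(y)\leq\left(\tfrac12+\varepsilon\right)\|y\|_{\Omega^\circ}^2+C_\varepsilon .
\end{equation}
The rest of the proof uses only this estimate. Put
\[
\Lambda(y)=\limsup_{t\to\infty}t^{-2}L(ty).
\]
Since $L$ has an affine minorant, \eqref{eq:Lbound} gives $0\leq\Lambda\leq\frac12\|\cdot\|_{\Omega^\circ}^2$. The function $\Lambda$ is convex and homogeneous, and it satisfies \eqref{eq:adm} by Fatou's lemma. For the curve $\gamma$ of Lemma \ref{l:Clarke} we have $N(\dot\gamma)\leq1$ a.e., so Proposition \ref{p:iso} yields
\[
\frac{\pi^2}{\cE(\Omega)}=\A(\gamma)\leq\int_0^{2\pi}\Lambda(\dot\gamma)\,dt\leq\pi .
\]
Thus $\cE(\Omega)\geq\pi$.

Assume that $\cE(\Omega)=\pi$. Then Proposition \ref{p:iso} provides $p$ and $q$ with $\sigma(p,q)=1$ that satisfy \eqref{eq:plane}. Choose a linear symplectic map $A$ with $Ae_1=p$ and $Ae_{d+1}=q$, and a metaplectic operator $\M$ such that $\M^{-1}R_y\M=R_{Ay}$ for all $y$ (see \cite[Chapter 4]{Folland}). Then $L_{\M f}=L_f\circ A$ and $L_{\M g}=L_g\circ A$. After replacing $f$ and $g$ by $\M f$ and $\M g$, we may therefore assume that $\Lambda(y)=\frac12|y|^2$ on the plane $P$ spanned by $e_1$ and $e_{d+1}$. We claim that
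\begin{equation}\label{eq:separate}
L_f(y)\sim\tfrac12|y|^2\quad\text{and}\quad L_g(y)\sim\tfrac12|y|^2,\qquad y\in P,\quad|y|\to\infty .
\end{equation}

Let $t_j\to\infty$. The convex functions $t_j^{-2}L_f(t_jy)$ and $t_j^{-2}L_g(-t_jy)$ are bounded below by $o(1)$ on compact sets, and their sum is bounded above there. Along a subsequence, they converge locally uniformly to admissible functions $\Lambda_1,\Lambda_2\geq0$ that vanish at $0$, and $\Lambda_1+\Lambda_2\leq|y|^2$ on $P$. By \eqref{eq:adm}, the two functions $\Lambda_k-\frac12|y|^2$ are subharmonic on $P$. Their sum is non-positive and vanishes at $0$, so it is identically zero and both are harmonic. Consequently $\Lambda_k|_P$ is smooth and its Hessian has trace $2$. Using \eqref{eq:adm} within $P$, we get \eqref{eq:Hess} for all pairs of vectors in $P$, so this Hessian has determinant at least $1$. It is therefore the identity. As $\Lambda_k\geq0=\Lambda_k(0)$, we conclude that $\Lambda_k=\frac12|y|^2$ on $P$. Since the sequence $t_j$ was arbitrary, \eqref{eq:separate} follows.

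Finally, \eqref{eq:Laplace} with window $\phi$ and \eqref{eq:separate} give
\[
\int_{\R^{2d}}|V_\phi f(z)|^2e^{2y\cdot z}\,dz\lesssim e^{(2+\varepsilon)|y|^2},\qquad y\in P,\quad\forall\varepsilon>0 .
\]
Let $\beta>2$. We multiply by $e^{-\beta|y|^2}$ and integrate over $P$, and find that $|V_\phi f(z)|^2e^{|z_1|^2/\beta}$ is integrable. By \eqref{eq:Bargmann}, this means that, with $\theta=2/\beta$,
\[
\sum_{\alpha\in\N^d}\frac{|H(f,\alpha)|^2}{(1-\theta)^{\alpha_1+1}}=\pi^{-d}\int_{\C^d}|\B f(\zeta)|^2e^{-|\zeta|^2+\theta|\zeta_1|^2}\,d\zeta<\infty .
\]
Here $\theta\in(0,1)$ is arbitrary, and the same argument applies to $g$. This proves \eqref{eq:onedir}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Wigner}]
We have $|V_\phi f|^2=Wf*W\phi$ with $W\phi(z)=\pi^{-d}e^{-|z|^2}>0$. Hence the one-sided bound gives, for $0<\lambda<1/2$,
\[
\int_{\R^{2d}}|V_\phi f(z)|^2e^{2y\cdot z}\,dz\leq C_\lambda e^{|y|^2}\int_{\R^{2d}}e^{2y\cdot z-(1-\lambda)\|z\|_\Omega^2}\,dz\lesssim\exp\left(|y|^2+\frac{\|y\|_{\Omega^\circ}^2}{1-2\lambda}\right).
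\]
By Lemma \ref{l:Laplace}, $f\in\Sigma_1(\R^d)$ and $L_f$ satisfies \eqref{eq:Lbound}. For $g(t)=f(-t)$ we have $L_g(-y)=L_f(y)$, so $L=L_f$ and the previous proof applies.
\end{proof}

We close with what is left open. For the Gaussian window, Theorem \ref{t:Hardy} bounds the Gromov width, which is the smallest normalized capacity, and it needs no convexity. For arbitrary windows we have only bounded $\cE$, and only for convex bodies. The two capacities agree on convex bodies when $d=1$, but not in general \cite{HKO}. We do not know whether \eqref{eq:decay} implies $\cG(\Omega)\geq\pi$ when $d\geq2$.

\end{document}
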